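\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sm}{\smallsetminus}

\title{\large KOSZUL HOMOLOGY OF QUOTIENTS BY EDGE IDEALS OF\\ WEAKLY CHORDAL AND SERIES-PARALLEL GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Koszul homology algebra of the quotient by the edge ideal of a weakly chordal graph is generated by the lowest linear strand, has a quadratic Gr\"obner basis of relations, and is Koszul with respect to the strand grading. This extends a theorem of Diethorn on forests and a theorem of Myers on paths. For series-parallel graphs, we show that generation by the lowest linear strand holds if and only if there is no induced cycle of length $7,10,13,\dots$. A planar graph on nine vertices shows that induced cycles are not the only obstruction in general.
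\end{abstract}

\section{Introduction}

Let $R$ be a standard graded algebra over a field $k$. The homology $H(R)=\bigoplus_{i,j}H_i(R)_j$ of its Koszul complex is a $k$-algebra, bigraded by the homological degree $i$ and the internal degree $j$. The difference $j-i$ is called the \textit{strand degree}, and the part of strand degree one is the \textit{lowest linear strand}. The following question is due to Avramov; see \cite[Remark 3.2]{BDGMS} and the survey \cite{survey}.

\begin{quest}\label{quest}
Does the lowest linear strand generate $H(R)$ as a $k$-algebra when $R$ is Koszul?
\end{quest}

Quotients by edge ideals are Koszul, and both answers occur among them. Boocher, D'Al\`i, Grifo, Monta\~no, and Sammartano \cite[Thm 3.15]{BDGMS} proved that the answer is positive for paths, and that for a cycle of length $n\geq 5$ it is negative exactly when $n\equiv 1\pmod 3$. Diethorn \cite[Thm 4.2, Cor 4.3]{Diethorn} extended the positive answer to all forests.

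One can ask for more than generation. Myers \cite{Myers} calls $H(R)$ \textit{strand-Koszul} if it is a Koszul algebra when graded by strand degree. This forces the generators to lie in the lowest linear strand and the relations to be quadratic. He proved that $H(R)$ is strand-Koszul for paths \cite[Thm C]{Myers}. The property is strictly stronger than generation, since it fails for the $9$-cycle \cite[Remark 3.5.8]{Myers}.

In this paper, we extend both results to \textit{weakly chordal} graphs, that is, graphs $G$ such that neither $G$ nor its complement has an induced cycle of length at least five. This class contains all forests, chordal graphs, complements of chordal graphs, and chordal bipartite graphs. For such a graph, over any field, we construct a basis of $H(R)$ consisting of products of explicit classes in the lowest linear strand. We then show that the relations have a quadratic Gr\"obner basis and that $H(R)$ is strand-Koszul (Theorem \ref{thmmain}). To our knowledge, the statements on the relations and on strand-Koszulness are new even for trees.

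We also answer Question \ref{quest} completely for series-parallel graphs, and more generally for graphs glued from weakly chordal and series-parallel graphs along vertices and edges. For these graphs the answer is positive if and only if there is no induced cycle of length $n\geq 7$ with $n\equiv 1\pmod 3$ (Theorem \ref{thmmain2}). Example \ref{exsharp} shows that this criterion fails for planar graphs and for graphs of treewidth three.

The additive structure of $H(R)$ for weakly chordal graphs has been studied before. Nguyen and Vu \cite[Thm 5.5]{NV} showed that a co-pair edge of such a graph gives a Betti splitting, and the idea of deleting these edges one at a time is taken from their work. Kimura \cite{Kimura} obtained nonzero Betti numbers from families of complete bipartite subgraphs, and Mart\'inez-Bernal and Piz\'a-Morales \cite[Thm 3.4]{MP} showed that for weakly chordal graphs every nonzero Betti number arises in this way. Our contribution is to determine how the corresponding classes multiply.

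The paper is organized as follows. Section 2 fixes terminology and records an exact sequence for multigraded Koszul homology. In Section 3, we construct the basis of $H(R)$ for a weakly chordal graph. In Section 4, we give conditions on an arbitrary graph under which homology classes are sums of products. The main results are stated and proved in Section 5.

\section{Preliminaries}

Throughout, $k$ is any field and $G$ is a finite simple graph with vertex set $V$. We set $Q=k[x_v\mid v\in V]$ and $R=Q/I_G$, where $I_G=(x_ux_v\mid uv\text{ is an edge of }G)$ is the edge ideal.

\subsection{Graphs}

We write $G[W]$ for the subgraph induced on $W\subseteq V$, $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A \textit{clique} is a possibly empty set of pairwise adjacent vertices. We call $G$ \textit{series-parallel} if the complete graph on four vertices is not a minor of $G$. Equivalently, $G$ has treewidth at most two. Forests, cycles, and outerplanar graphs are series-parallel.

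\begin{defn}
An edge $ab$ of $G$ is a \textit{co-pair edge} if every induced path from $a$ to $b$ in the complement of $G$ has exactly two edges. This includes the case where there is no such path.
\end{defn}

We use the following theorem of Hayward, Ho\`ang, and Maffray \cite{HHM} and Spinrad and Sritharan \cite{SS}; see also \cite[Lemmas 5.2 and 5.4]{NV}.

\begin{thm}\label{thmcopair}
A weakly chordal graph with at least one edge has a co-pair edge. Deleting a co-pair edge from a weakly chordal graph leaves a weakly chordal graph.
\end{thm}

\begin{remk}\label{remkpartition}
If $ab$ is a co-pair edge, then there is a partition $N[a]\cup N[b]=A\sqcup B$, with $a\in A$ and $b\in B$, such that every vertex of $A$ is adjacent to every vertex of $B$. Indeed, in the complement of $G[N[a]\cup N[b]]$ the vertices $a$ and $b$ are not adjacent and have no common neighbor. A shortest path between them would be an induced path with at least three edges, so there is none. Take $A$ to be the component of $a$ in this complement.
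\end{remk}

\subsection{Multigraded Koszul Homology}

Let $K(G)$ be the Koszul complex of $R$, with exterior generators $e_v$ and $\partial e_v=x_v$, and write $H(G)=H(R)$. Fix an order on $V$, and for $F\subseteq V$ let $x_F$ and $e_F$ denote the corresponding products. The strand degree of $x_Fe_{F'}$ is $|F|$. Classes of strand degree one will be called \textit{linear}.

Both $K(G)$ and $H(G)$ are $\mathbb{N}^V$-graded. For $W\subseteq V$, we denote their components in the squarefree multidegree $W$ by $K_W=K(G)_W$ and $H_W=H(G)_W$. The complex $K_W$ has the basis
\begin{align*}
x_Fe_{W\sm F},\qquad F\subseteq W\text{ an independent set of }G.
\end{align*}
By Hochster's formula \cite{Hochster}, $H(G)$ vanishes in all other multidegrees, and the part of $H_W$ of strand degree $s$ is the reduced cohomology $\widetilde H^{s-1}$, with coefficients in $k$, of the complex of independent sets of $G[W]$. We note some standard consequences.

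\begin{remk}\label{remkbasic}\hfill
\begin{itemize}
\item[(i)] The part of $H(G)$ of strand degree zero is $H_\emptyset=k$, and $H(G[W])=\bigoplus_{U\subseteq W}H_U$.
\item[(ii)] If $U\cap W\neq\emptyset$, then $H_UH_W=0$.
\item[(iii)] If $U$ and $W$ are disjoint and no edge joins them, then multiplication $H_U\otimes_kH_W\to H_{U\cup W}$ is bijective, by the K\"unneth formula.
\item[(iv)] If $H_W$ contains a nonzero linear class, then the complement of $G[W]$ is disconnected. Thus $G$ has a complete bipartite subgraph with vertex set $W$.
\end{itemize}
\end{remk}

\begin{defn}
We say that $G$ is \textit{linearly generated} if $H(G)$ is generated as a $k$-algebra by linear classes. For $\emptyset\neq W\subseteq V$, let $L_W\subseteq H_W$ be the span of the linear classes in $H_W$ and the subspaces $H_UH_{W\sm U}$ with $\emptyset\neq U\subsetneq W$.
\end{defn}

By induction on $|W|$, the graph $G$ is linearly generated if and only if $H_W=L_W$ for every nonempty $W$. In particular, induced subgraphs of linearly generated graphs are linearly generated.

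\subsection{Restriction Maps}

Let $\iota_v$ be the $R$-linear derivation of $K(G)$ with $\iota_v(e_v)=1$ and $\iota_v(e_u)=0$ for $u\neq v$. It anticommutes with $\partial$. For $U\subseteq W$, the composition of the $\iota_v$ with $v\in W\sm U$ is a surjection $K_W\to K_U$, which we call \textit{restriction} and write as $c\mapsto c|_U$. It sends $x_Fe_{W\sm F}$ to $\pm x_Fe_{U\sm F}$ if $F\subseteq U$, and to zero otherwise.

Restriction preserves strand degree, induces a map $H_W\to H_U$, and is transitive up to sign. If $W\cap W'=\emptyset$, $U\subseteq W$, and $U'\subseteq W'$, then the Leibniz rule gives
\begin{align}\label{eqprod}
(hh')|_{U\cup U'}=\pm\,(h|_U)(h'|_{U'})
\end{align}
for homogeneous $h\in H_W$ and $h'\in H_{W'}$. The sign depends only on the sets and on the homological degree of $h$.

For $v\in W$, the element $x_ve_{N(v)\cap W}$ is a cycle. We denote its class by $\sigma_v$, since $W$ will be clear from the context. This class is linear, so $\sigma_vH_{W\sm N[v]}\subseteq L_W$. The next lemma is the Koszul complex form of a standard sequence for independence complexes; compare \cite{Adamaszek,Engstrom}.

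\begin{lemma}\label{lemmaclique}
Let $C\subseteq W$ be a clique. There is an exact sequence
\begin{align*}
\bigoplus_{v\in C}H_{W\sm N[v]}\xrightarrow{\ (\sigma_v)\ }H_W\longrightarrow H_{W\sm C}\longrightarrow\bigoplus_{v\in C}H_{W\sm N[v]}\xrightarrow{\ (\sigma_v)\ }H_W,
\end{align*}
in which the unlabeled maps are given by restriction, up to sign.
\end{lemma}

\begin{proof}
An independent set contains at most one vertex of $C$. Hence the kernel of $K_W\to K_{W\sm C}$ is $\bigoplus_{v\in C}x_ve_{N(v)\cap W}K_{W\sm N[v]}$. Up to sign and shift, the summand indexed by $v$ is isomorphic to the complex $K_{W\sm N[v]}$. A cycle $c\in K_{W\sm C}$ lifts to $\pm e_Cc$, and
\begin{align*}
\partial(e_Cc)=\sum_{v\in C}\pm x_ve_{C\sm v}\,c=\sum_{v\in C}\pm x_ve_{N(v)\cap W}\,\big(c|_{W\sm N[v]}\big).
\end{align*}
This identifies the connecting map in the long exact sequence of homology.
\end{proof}

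\begin{remk}\label{remkpath}
The complex $K_{\{v\}}$ is exact, so $H_W=0$ if $G[W]$ has an isolated vertex. Suppose that $G[W]$ is a path $v_1,\dots,v_n$ with $n\geq3$. Then $H_{W\sm v_2}=0$, so multiplication by $\sigma_{v_2}$ is a bijection $H_{\{v_4,\dots,v_n\}}\to H_W$. By induction and Remark \ref{remkbasic}(iii), we obtain the following.
\begin{itemize}
\item[(i)] If a component of $G[W]$ is a path on $n\equiv1\pmod3$ vertices, then $H_W=0$.
\item[(ii)] If $G[W]$ is a path on $3s$ vertices, then $H_W$ is one-dimensional and lies in strand degree $s$.
\end{itemize}
\end{remk}

\section{Construction of the Basis}

In this section, we construct a basis of $H(G)$ for a weakly chordal graph $G$ by adding one edge at a time. We first describe a single step, for which $G$ may be any graph.

Let $ab$ be a co-pair edge of $G$, and let $G'$ be the graph on $V$ obtained by deleting this edge. The surjection $Q/I_{G'}\to Q/I_G$ induces a map of $k$-algebras $\theta:H(G')\to H(G)$. Set $M=(N[a]\cup N[b])\sm\{a,b\}$, and choose $A$ and $B$ as in Remark \ref{remkpartition}. For $S\subseteq M$, define
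\begin{align*}
A_S=\{a\}\cup(A\cap S),\qquad B_S=\{b\}\cup(B\cap S),\qquad z_S=\partial(e_{A_S})\,e_{B_S}.
\end{align*}
The element $z_S$ has multidegree $\{a,b\}\cup S$ and strand degree one. Its boundary is $\pm\partial(e_{A_S})\partial(e_{B_S})$, and each term of this product contains a factor $x_ux_w$ with $u\in A$ and $w\in B$. All such pairs $uw$ are edges of $G$, and all but $ab$ are edges of $G'$. Therefore
\begin{align}\label{eqboundary}
\partial z_S=0\ \text{ in }K(G),\qquad \partial z_S=\pm x_ax_be_S\ \text{ in }K(G').
\end{align}

The following lemma is a multiplicative refinement of the Betti splitting in \cite[Thm 5.5]{NV}.

\begin{lemma}\label{lemmasplit}
If $W\subseteq V$ does not contain $\{a,b\}$, then $\theta:H(G')_W\to H(G)_W$ is bijective. If $W$ contains $\{a,b\}$, set $S=W\cap M$ and $T=W\sm(M\cup\{a,b\})$. Then the map
\begin{align*}
H(G')_W\oplus H(G')_T\longrightarrow H(G)_W,\qquad (h,h')\longmapsto\theta(h)+[z_S]\,\theta(h')
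\end{align*}
is bijective.
\end{lemma}

\begin{proof}
In the first case, $K(G')_W=K(G)_W$. In the second case, the kernel of $K(G')_W\to K(G)_W$ is spanned by the elements $x_Fe_{W\sm F}$ with $F$ independent in $G'$ and $a,b\in F$. It is therefore equal to $x_ax_be_S\,K(G')_T$, which is isomorphic to the complex $K(G')_T$ up to sign and shift. We get an exact sequence
\begin{align*}
H(G')_T\longrightarrow H(G')_W\xrightarrow{\ \theta\ }H(G)_W\xrightarrow{\ \delta\ }H(G')_T\longrightarrow H(G')_W.
\end{align*}
If $c\in K(G')_T$ is a cycle, then $\partial(z_Sc)=\pm x_ax_be_Sc$ in $K(G')$ by (\ref{eqboundary}). Hence $\delta([z_S]\theta(h'))=\pm h'$ for all $h'\in H(G')_T$. Thus $\delta$ is surjective, $\theta$ is injective, and $h'\mapsto\pm[z_S]\theta(h')$ is a section of $\delta$.
\end{proof}

We now iterate this step.

\begin{constr}\label{constr}
Let $G$ be weakly chordal. By Theorem \ref{thmcopair}, its edges can be listed as $f_1,\dots,f_m$ so that $f_t$ is a co-pair edge of the graph $G_t$ with vertex set $V$ and edges $f_1,\dots,f_t$. We regard $f_t$ as a set of two vertices. Let $M_t$ be the set of vertices outside $f_t$ that are adjacent in $G_t$ to a vertex of $f_t$.

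A \textit{label} is a pair $\lambda=(t,S)$ with $1\leq t\leq m$ and $S\subseteq M_t$. Its \textit{index} is $t$ and its \textit{support} is $\supp\lambda=f_t\cup S$. Let $h_\lambda\in H(G_t)$ be the linear class $[z_S]$ attached to the edge $f_t$ of $G_t$. We use the same symbol for its image in $H(G_{t'})$ for every $t'\geq t$.

Two labels $\lambda$ and $\mu$ with indices $t>u$ are \textit{compatible} if
\begin{align*}
\supp\mu\cap(f_t\cup M_t)=\emptyset.
\end{align*}
All other pairs are \textit{incompatible}. In particular, two labels with the same index are incompatible, and each label is incompatible with itself. A set $\Lambda$ of labels is \textit{compatible} if any two distinct members are compatible. The members then have disjoint supports, whose union we denote by $\supp\Lambda$. Let $h_\Lambda$ be the product of the classes $h_\lambda$ with $\lambda\in\Lambda$, in order of decreasing index. It has multidegree $\supp\Lambda$ and strand degree $|\Lambda|$.
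\end{constr}

\begin{prop}\label{propbasis}
For $0\leq t\leq m$, the classes $h_\Lambda$, where $\Lambda$ ranges over the compatible sets of labels of index at most $t$, form a $k$-basis of $H(G_t)$.
\end{prop}

\begin{proof}
We use induction on $t$. The graph $G_0$ has no edges, so $H(G_0)=k$ has the basis $h_\emptyset=1$. Let $t\geq1$ and fix $W\subseteq V$. If $f_t\not\subseteq W$, then no compatible set with support $W$ contains a label of index $t$, and the first case of Lemma \ref{lemmasplit} gives the claim in multidegree $W$.

Suppose that $f_t\subseteq W$, and set $S=W\cap M_t$ and $T=W\sm(f_t\cup M_t)$. Consider a compatible set with support $W$ and largest index $t$. It contains exactly one label of index $t$, and the supports of its other labels avoid $f_t\cup M_t$. Hence it has the form $\{(t,S)\}\cup\Lambda'$, where $\Lambda'$ is compatible, has support $T$, and has all indices less than $t$. Conversely, every set of this form is compatible and has support $W$.

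By induction, the classes $h_{\Lambda'}$ form a basis of $H(G_{t-1})_T$, and the compatible sets with support $W$ and all indices less than $t$ give a basis of $H(G_{t-1})_W$. The second case of Lemma \ref{lemmasplit} finishes the proof.
\end{proof}

In particular, $\beta_{i,j}(Q/I_G)$ is the number of compatible sets $\Lambda$ with $|\supp\Lambda|=j$ and $|\Lambda|=j-i$.

\begin{ex}
Let $G$ be the path on the vertices $1,\dots,5$, with $f_t=\{t,t+1\}$. Then $M_1=\emptyset$ and $M_t=\{t-1\}$ for $t\geq2$. Naming labels by their supports, we get the seven linear classes
\begin{align*}
h_{12},\quad h_{23},\quad h_{123},\quad h_{34},\quad h_{234},\quad h_{45},\quad h_{345}.
\end{align*}
The remaining basis elements are $1$, $h_{45}h_{12}$, and $h_{345}h_{12}$. The labels $45$ and $123$ have disjoint supports but are incompatible, and the corresponding relation is $h_{45}h_{123}=\pm h_{345}h_{12}$.
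\end{ex}

\section{Construction of Products}

In this section, $G$ is an arbitrary graph. We give three conditions under which $H_V=L_V$. We begin by showing that certain pairs of nonadjacent vertices behave like cliques.

\begin{lemma}\label{lemmapair}
Let $C\subseteq W$ and $U=W\sm C$, with $W\neq\emptyset$. Assume either that $C$ is a clique, or that $C=\{a,b\}$ consists of two nonadjacent vertices with $H_{W\sm(N[a]\cup N[b])}=0$. Then the following hold.
\begin{itemize}
\item[(i)] The kernel of the restriction $H_W\to H_U$ is contained in $L_W$.
\item[(ii)] Its image consists of the classes $g$ such that $g|_{U\sm N(v)}=0$ for all $v\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
For a clique this follows from Lemma \ref{lemmaclique}, so we assume the second hypothesis. Applying Lemma \ref{lemmaclique} to the vertex $b$ of $W\sm N[a]$, and to the vertex $a$ of $W\sm N[b]$, shows that the restrictions
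\begin{align}\label{eqbij}
H_{W\sm N[a]}\longrightarrow H_{U\sm N(a)},\qquad H_{W\sm N[b]}\longrightarrow H_{U\sm N(b)}
\end{align}
are bijective. In the rest of the proof we apply Lemma \ref{lemmaclique} to single vertices.

(i) Suppose that $h|_U=0$. Then $h|_{W\sm b}=\sigma_ag$ for some $g\in H_{U\sm N(a)}$. By (\ref{eqbij}), we can lift $g$ to $\tilde g\in H_{W\sm N[a]}$. For a suitable sign, $h\pm\sigma_a\tilde g$ restricts to zero on $W\sm b$, so it lies in $\sigma_bH_{W\sm N[b]}$. Thus $h\in L_W$.

(ii) For $v\in C$, every class in $H_W$ restricts to zero on $W\sm N[v]$, and hence on $U\sm N(v)$. Conversely, let $g\in H_U$ restrict to zero on both $U\sm N(a)$ and $U\sm N(b)$. The first condition lets us lift $g$ to $g'\in H_{W\sm b}$. The class $g'|_{W\sm N[b]}$ restricts to $\pm g|_{U\sm N(b)}=0$, so it is zero by (\ref{eqbij}). Hence $g'$ lifts to $H_W$.
\end{proof}

\begin{prop}\label{propcut}
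Let $V=V_1\sqcup C\sqcup V_2$, where $V_1$ and $V_2$ are nonempty, no edge joins $V_1$ to $V_2$, and $|C|\leq2$. Assume either that $C$ is a clique, or that $C=\{a,b\}$ and $H_{V_i\sm(N(a)\cup N(b))}=0$ for $i=1,2$. Then $H_V=L_V$.
\end{prop}

\begin{proof}
Lemma \ref{lemmapair} applies to $C\subseteq V$, by Remark \ref{remkbasic}(iii). It also applies to $C'\subseteq V_i\cup C'$ for every $C'\subseteq C$ and $i=1,2$.

For $v\in C$, let $D_v$ be the kernel of $H_{V_1}\to H_{V_1\sm N(v)}$. Since there are at most two of these graded subspaces, $H_{V_1}$ has a homogeneous basis $\{g_j\}$ that contains a basis of each of them. Set $C_j=\{v\in C\mid g_j\in D_v\}$.

Let $h\in H_V$ be homogeneous and set $U=V_1\cup V_2$. By Remark \ref{remkbasic}(iii), we can write $h|_U=\sum_jg_jg_j'$ with $g_j'\in H_{V_2}$. For each $v\in C$, Lemma \ref{lemmapair}(ii) and (\ref{eqprod}) give
\begin{align*}
\sum_{j\,:\,v\notin C_j}\pm\, g_j|_{V_1\sm N(v)}\otimes g_j'|_{V_2\sm N(v)}=0.
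\end{align*}
The left-hand factors in this sum are linearly independent. Hence $g_j'|_{V_2\sm N(v)}=0$ whenever $v\in C\sm C_j$.

By Lemma \ref{lemmapair}(ii), we can now lift $g_j$ to $\tilde g_j\in H_{V_1\cup C_j}$ and $g_j'$ to $\tilde g_j'\in H_{V_2\cup(C\sm C_j)}$. The product $\tilde g_j\tilde g_j'$ lies in $L_V$ and restricts to $\pm g_jg_j'$ on $U$. For suitable signs, $h-\sum_j\pm\tilde g_j\tilde g_j'$ restricts to zero on $U$, and so lies in $L_V$ by Lemma \ref{lemmapair}(i).
\end{proof}

The second condition is a multiplicative version of Engstr\"om's fold lemma \cite{Engstrom}.

\begin{prop}\label{propfold}
Let $u\neq v$ be vertices with $N(u)\subseteq N(v)$. If $G[V\sm v]$ is linearly generated, then $H_V=L_V$.
\end{prop}

\begin{proof}
If $W$ contains $u$ and $v$, then $u$ is an isolated vertex of $G[W\sm N[v]]$. By Lemma \ref{lemmaclique}, the restriction $H_W\to H_{W\sm v}$ is therefore bijective. In particular, this holds for $W=V$.

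The space $H_{V\sm v}$ is spanned by products $h_1\cdots h_s$ of linear classes whose multidegrees partition $V\sm v$. We may assume that $u$ lies in the multidegree $W_1$ of $h_1$. Then $h_1$ lifts to a linear class $\tilde h_1\in H_{W_1\cup\{v\}}$, and $\tilde h_1h_2\cdots h_s\in L_V$ restricts to $\pm h_1\cdots h_s$. Thus $L_V$ maps onto $H_{V\sm v}$, and $L_V=H_V$.
\end{proof}

\begin{prop}\label{propcycle}
Suppose that $G$ has an induced cycle of length $n\not\equiv1\pmod3$ containing nonadjacent vertices $a$ and $b$, and that all other vertices of this cycle have degree two in $G$. Then $H_V=L_V$.
\end{prop}

\begin{proof}
Deleting $a$ and $b$ from the cycle leaves two paths, with vertex sets $P$ and $P'$ of sizes $p,p'\geq1$. Set $U=V\sm\{a,b\}$ and $X=U\sm(P\cup P')$. Then $P$ and $P'$ are components of $G[U]$. Deleting $N(a)$ removes one end of each of these paths, and deleting $N(b)$ removes the other end. All vanishing statements below follow from Remark \ref{remkpath}(i). Since $p+p'\not\equiv2\pmod3$, up to symmetry there are three cases.

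First, suppose that $p\equiv p'\equiv0$. Then Proposition \ref{propcut} applies with $C=\{a,b\}$, $V_1=P$, and $V_2=P'\cup X$.

Next, suppose that $p\equiv0$ and $p'\equiv1$. Then $H_{V\sm(N[a]\cup N[b])}=0$ and $H_U=0$, so $H_V=L_V$ by Lemma \ref{lemmapair}(i).

Finally, suppose that $p\equiv2$ and $p'\not\equiv0$. Then $H_{U\sm N(a)}=0$, so $H_{V\sm b}\to H_U$ is injective by Lemma \ref{lemmaclique}. The kernel of $H_V\to H_U$ is therefore $\sigma_bH_{V\sm N[b]}\subseteq L_V$, and it suffices to show that $L_V$ maps onto $H_U$. If $p'\equiv1$, then $H_U=0$. If $p'\equiv2$, then $H_{P\sm N(a)}=H_{P'\sm N(b)}=0$. Thus every $g\in H_P$ lifts to some $\tilde g\in H_{P\cup\{a\}}$, and every $g'\in H_{P'}$ lifts to some $\tilde g'\in H_{P'\cup\{b\}}$. The products $gg'g''$ with $g''\in H_X$ span $H_U$, and up to sign they are the restrictions of the classes $\tilde g\tilde g'g''\in L_V$.
\end{proof}

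\section{The Main Results}

We first treat weakly chordal graphs, using the notation of Construction \ref{constr}. The class $h_\lambda$ with $\lambda=(t,S)$ has homological degree $i(\lambda)=|S|+1$. Let $E$ be the skew polynomial ring over $k$ on variables $y_\lambda$ of degree one, one for each label, subject to
\begin{align*}
y_\lambda y_\mu=(-1)^{i(\lambda)i(\mu)}y_\mu y_\lambda\qquad\text{for }\lambda\neq\mu.
\end{align*}
Choose a total order on the labels such that $(t,S)>(u,T)$ whenever $t>u$, or $t=u$ and $|S|<|T|$. We order the monomials of $E$ by the resulting degree lexicographic order.

\begin{thm}\label{thmmain}
Let $G$ be a weakly chordal graph and let $R=Q/I_G$. Then the following hold.
\begin{itemize}
\item[(i)] The map $E\to H(R)$ sending $y_\lambda$ to $h_\lambda$ is surjective. In particular, $\bigoplus_iH_i(R)_{i+1}$ generates $H(R)$ as a $k$-algebra.
\item[(ii)] Its kernel has a Gr\"obner basis of quadrics, whose leading monomials are the products $y_\lambda y_\mu$ with $\lambda\geq\mu$ incompatible.
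\item[(iii)] The algebra $H(R)$ is strand-Koszul.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is immediate from Proposition \ref{propbasis}.

For (ii), let $\lambda\geq\mu$ be incompatible labels. We claim that there is a relation
\begin{align}\label{eqstraight}
h_\lambda h_\mu=\sum_{\nu'<\nu<\lambda}c_{\nu,\nu'}\,h_\nu h_{\nu'},\qquad c_{\nu,\nu'}\in k.
\end{align}
If the supports of $\lambda$ and $\mu$ meet, then the product is zero by Remark \ref{remkbasic}(ii). Otherwise, write $\lambda=(t,S)$ and $W=\supp\lambda\cup\supp\mu$. The index of $\mu$ is less than $t$. The support of $\mu$ meets $f_t\cup M_t$ but avoids $f_t\cup S$, so
\begin{align*}
W\cap M_t\supsetneq S.
\end{align*}
The product $h_\lambda h_\mu$ is already defined in $H(G_t)_W$, and it has strand degree two. By Proposition \ref{propbasis}, it is a linear combination of products $h_\nu h_{\nu'}$, where $\nu>\nu'$ are compatible labels of index at most $t$ whose supports have union $W$. If $\nu$ has index less than $t$, then $\nu<\lambda$. If $\nu$ has index $t$, then compatibility forces $\nu=(t,W\cap M_t)$, and again $\nu<\lambda$. Mapping to $H(G)$ proves (\ref{eqstraight}).

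The relation (\ref{eqstraight}) gives a quadric in the kernel with leading monomial $y_\lambda y_\mu$. The monomials divisible by none of these leading monomials correspond to the compatible sets of labels. Their images in $H(R)$ are linearly independent by Proposition \ref{propbasis}, so the quadrics form a Gr\"obner basis of the kernel.

Part (iii) follows from (ii) by the usual degeneration argument; compare \cite{Froberg,HHR}. We include it because $E$ is not commutative. Give the $j$-th smallest label the weight $2^j$, and filter $H(R)$ by letting $\mathcal{F}_d$ be the span of the products of classes $h_\lambda$ of total weight at most $d$. Each term on the right of (\ref{eqstraight}) has smaller weight than the left side. Hence $\mathcal{F}_d$ is spanned by the basis elements $h_\Lambda$ of weight at most $d$, and the associated graded algebra is
\begin{align*}
\bar H=E/(y_\lambda y_\mu\mid\lambda,\mu\text{ incompatible}).
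\end{align*}
In each strand degree $s$, the normalized bar complex of $H(R)$ inherits a finite filtration whose associated graded complex is that of $\bar H$. Therefore
\begin{align*}
\dim_k\Tor_p^{H(R)}(k,k)_s\leq\dim_k\Tor_p^{\bar H}(k,k)_s,
\end{align*}
and it suffices to show that $\bar H$ is Koszul.

For a set $\Sigma$ of labels, let $\bar H_\Sigma$ be the quotient of $\bar H$ by the variables indexed by $\Sigma$. Its basis is indexed by the compatible sets disjoint from $\Sigma$. Given $\lambda\notin\Sigma$, let $\Sigma'$ be the union of $\Sigma$ and the set of labels incompatible with $\lambda$. Comparing bases gives an exact sequence of left $\bar H$-modules
\begin{align*}
0\longrightarrow\bar H_{\Sigma'}(-1)\xrightarrow{\ \cdot y_\lambda\ }\bar H_\Sigma\longrightarrow\bar H_{\Sigma\cup\{\lambda\}}\longrightarrow0.
\end{align*}
By induction on $p$, and for fixed $p$ by induction on $|\Sigma|$, the long exact sequence shows that $\Tor_p^{\bar H}(k,\bar H_\Sigma)$ is concentrated in degree $p$ for every $\Sigma$. When $\Sigma$ is the set of all labels we have $\bar H_\Sigma=k$, so $\bar H$ is Koszul.
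\end{proof}

Forests are weakly chordal, so Theorem \ref{thmmain} recovers \cite[Thm 4.2, Cor 4.3]{Diethorn} and \cite[Thm C(6)]{Myers}. It also applies to monomial ideals that are not squarefree.

\begin{cor}
Let $I\subseteq Q$ be generated by quadratic monomials, and assume that the squarefree ones are the edges of a weakly chordal graph. Then $H(Q/I)$ is strand-Koszul.
\end{cor}

\begin{proof}
The polarization of $I$ is the edge ideal of the graph obtained by attaching a leaf at each $v$ with $x_v^2\in I$. This graph is weakly chordal, since cycles of length at least five and their complements have no leaves. The ring $Q/I$ is the quotient of its polarization by a regular sequence of linear forms, so the two rings have isomorphic bigraded Koszul homology algebras.
\end{proof}

We now allow long induced cycles. We say that $G$ is \textit{glued} from induced subgraphs $G'$ and $G''$ if every vertex and every edge of $G$ belongs to one of them, and their common vertices form a clique of size at most two.

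\begin{thm}\label{thmmain2}
Let $G$ be a series-parallel graph or, more generally, a graph obtained from weakly chordal graphs and series-parallel graphs by repeated gluing. Let $R=Q/I_G$. Then $\bigoplus_iH_i(R)_{i+1}$ generates $H(R)$ as a $k$-algebra if and only if $G$ has no induced cycle of length $3s+1$ with $s\geq2$.
\end{thm}

\begin{proof}
The condition is necessary for every graph by \cite[Thm 3.15]{BDGMS}, and we recall the reason. Suppose that $G[W]$ is a cycle of length $3s+1\geq7$, and let $v\in W$. By Lemma \ref{lemmaclique} and Remark \ref{remkpath}, the space $H_W\cong H_{W\sm v}$ is nonzero in strand degree $s$. By Remark \ref{remkbasic}(iv), the multidegree of a nonzero linear class of this cycle has at most three vertices. Hence no nonzero product of $s$ linear classes has multidegree $W$.

For the converse, first suppose that $G$ is glued from linearly generated graphs $G'$ and $G''$. Every nonempty $W\subseteq V$ either is contained in the vertex set of one of them, or induces a graph to which Proposition \ref{propcut} applies. In both cases $H_W=L_W$, so $G$ is linearly generated. In view of Theorem \ref{thmmain}, it remains to treat a series-parallel graph $G$ with no induced cycle of length $3s+1\geq7$.

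We use induction on $|V|$. Graphs with at most four vertices are weakly chordal, so we assume that $|V|\geq5$. The hypotheses pass to induced subgraphs, so it is enough to show that $H_V=L_V$. By Proposition \ref{propcut}, we may assume that no clique of size at most two separates $G$. In particular, $G$ is $2$-connected.

We claim that $G$ has an induced cycle $Z$ containing nonadjacent vertices $a$ and $b$ such that all other vertices of $Z$ have degree two in $G$. This is clear if $G$ is a cycle. Otherwise, suppress all vertices of degree two. The resulting multigraph is a minor of $G$ with minimum degree at least three, and it has no loops because $G$ is $2$-connected. By a theorem of Dirac \cite{Dirac}, every simple graph of minimum degree at least three has the complete graph on four vertices as a minor. So our multigraph has two parallel edges.

These edges correspond to two paths in $G$ joining vertices $a$ and $b$ of degree at least three, with all interior vertices of degree two. At least one of the paths has nonempty interior. If $a$ and $b$ were adjacent, then the clique $\{a,b\}$ would separate this interior from a third neighbor of $a$. Hence $a$ and $b$ are not adjacent, and the two paths form the required cycle $Z$.

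If $Z$ has length four, then its other two vertices both have neighborhood $\{a,b\}$, and $H_V=L_V$ by Proposition \ref{propfold} and induction. Otherwise, the length of $Z$ is not congruent to $1$ modulo $3$, and $H_V=L_V$ by Proposition \ref{propcycle}.
\end{proof}

The following example shows the limits of both theorems.

\begin{ex}\label{exsharp}
Let $G$ consist of three triangles $a_1a_2a_3$, $b_1b_2b_3$, and $c_1c_2c_3$, together with the edges $a_ib_i$ and $b_ic_i$ for $i=1,2,3$. Thus $G$ is the union of two triangular prisms along the triangle $C=\{b_1,b_2,b_3\}$. It is planar and has treewidth three. Every induced cycle lies in one of the prisms, and so has length three or four. We show that $G$ is not linearly generated.

Set $U=V\sm C$. The graph $G[U]$ consists of two disjoint triangles, so $H_U$ has dimension four and lies in strand degree two. Each graph $G[V\sm N[b_i]]$ consists of two disjoint edges, so $\bigoplus_iH_{V\sm N[b_i]}$ has dimension three. By Lemma \ref{lemmaclique}, there is a class $h\in H_V$ of strand degree two with $h|_U\neq0$.

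Now consider a product $h'h''\in H_V$ of two nonzero linear classes $h'\in H_W$ and $h''\in H_{V\sm W}$. We may assume that $|W|\geq5$. No two vertices of $G$ have three common neighbors, the $b_i$ have degree four, and all other vertices have degree three. Hence $W=N[b_i]$ for some $i$, by Remark \ref{remkbasic}(iv). Then $h'|_{W\cap U}$ lies in $H_{\{a_i,c_i\}}=0$, so $(h'h'')|_U=0$ by (\ref{eqprod}). Therefore $h$ is not a sum of such products.

It follows that the hypothesis on the complement of $G$ cannot be dropped from Theorem \ref{thmmain}. It also follows that the criterion of Theorem \ref{thmmain2} does not hold for all planar graphs, or for all graphs of treewidth three.
\end{ex}

We do not obtain a classification of all linearly generated graphs. The graph in Example \ref{exsharp} has induced $4$-cycles, and we leave the following question open.

\begin{quest}
If $G$ has no induced cycle of length congruent to $1$ modulo $3$, including length four, must $G$ be linearly generated?
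\end{quest}

\end{document}
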